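\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage{hyperref}

\newcommand*\R{\mathbb{R}}
\newcommand*\Q{\mathbb{Q}}
\newcommand*\Z{\mathbb{Z}}
\newcommand*\RR{\mathcal{R}}
\newcommand*\LL{\mathcal{L}}
\newcommand*\class[1]{\llbracket #1\rrbracket}
\newcommand*\eqdef{\coloneqq}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}

\title[Symmetric $d$-Bonacci tilings]{Merging orbits and the covering degree of symmetric $d$-Bonacci tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\beta$ be the Pisot root of $x^d-x^{d-1}-\dots-x-1$.
Hejda proved that the Rauzy fractals of the symmetric $\beta$-expansions form a multiple tiling of degree $d-1$.
We give a short, self-contained proof.
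The tiles fall into $d-1$ families, each of which covers the space,
and a rewriting argument on finite binary words shows that tiles of one family do not overlap.
\end{abstract}

\maketitle

\section{Introduction}

The construction of tiles from a Pisot unit $\beta$ goes back to G.~Rauzy~\cite{Rau} and W.~Thurston~\cite{Thu}.
For the greedy $\beta$-expansions the outcome is always a tiling:
S.~Akiyama~\cite{Aki} reduced this statement to an arithmetic property of $\beta$,
and M.~Barge~\cite{Bar} settled it.

The symmetric $\beta$-expansions of S.~Akiyama and K.~Scheicher~\cite{AS} behave differently.
For $\beta\in(1,2)$ they are generated by the map
\[
	T\colon x\mapsto \beta x-\lfloor\beta x+\tfrac12\rfloor
	\quad\text{on}\quad
	X\eqdef[-\tfrac12,\tfrac\beta2-1)\cup[1-\tfrac\beta2,\tfrac12),
\]
and there is a tile $\RR(x)$ for each $x\in\Z[\beta]\cap X$.
C.~Kalle and W.~Steiner~\cite{KS} developed a general theory of such tiles,
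and found that in the Tribonacci case they cover the plane twice.
For the $d$-Bonacci number, H.~Rao, Z.-Y.~Wen and Y.-M.~Yang~\cite{RWY} showed that $d-1$ divides the covering degree,
and T.~Hejda~\cite[Theorem~1]{Hej} determined its value.
The purpose of this paper is a simpler proof of his result:

\begin{theorem}[Hejda]\label{thm:mt}
Let $d\geq2$, and let $\beta\in(1,2)$ satisfy $\beta^d=\beta^{d-1}+\dots+\beta+1$.
Then the family $\{\RR(x)\}_{x\in\Z[\beta]\cap X}$ is a multiple tiling of $\R^{d-1}$ of covering degree $d-1$.
\end{theorem}

From this, Hejda derives a description of the layers~\cite[Theorem~2]{Hej}.
We go in the opposite direction and prove that description directly:

\begin{theorem}[Hejda]\label{thm:L}
Let $d$ and $\beta$ be as above, let $1\leq h\leq d-1$, and put
\[
	\LL_h\eqdef\bigl\{\,x\in X : x-\lfloor x\rfloor\in h+(\beta-1)\Z[\beta]\,\bigr\}.
\]
Then $\{\RR(x)\}_{x\in\LL_h}$ is a tiling of $\R^{d-1}$.
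\end{theorem}

The proof in~\cite{Hej}, the only earlier one known to us, works with eventually periodic expansions.
It builds an automaton for adding $\pm\beta^{-k}$ to such an expansion
and uses it to find all $2^d-2$ purely periodic points of $T$ in $\Z[\beta]\cap X$.
It then follows a perturbation of each of them for $d^2$ steps in order to list the tiles through one point.
It also relies on the multiple tiling theorem and the membership criterion of~\cite[Theorem~4.10 and Proposition~4.15]{KS}.

None of these steps is needed here.
Adding the same small positive number to the indices of two tiles only translates their intersection.
We may therefore choose the indices conveniently, and we choose them so that their orbits merge.
This takes only finite words (Lemmas~\ref{lem:word} and~\ref{lem:merge}).
Up to a linear map, the two tiles are then pieces in the subdivision of a single tile, and such pieces cannot overlap.

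Several ingredients are borrowed, although we prove all of them.
The conjugacy in Lemma~\ref{lem:cells} is a rescaling of Hejda's conjugacy with the balanced transformation~\cite[Lemma~1]{Hej}.
The first two steps of Lemma~\ref{lem:word} reprove the finiteness property~(F) of the $d$-Bonacci numbers,
due to C.~Frougny and B.~Solomyak~\cite{FS}.
The relation $10^d=01^d$ used in its third step also underlies the matching of endpoint orbits
observed by H.~Bruin, C.~Carminati and C.~Kalle~\cite[Proposition~5.1]{BCK}.
Excluding an overlap by placing both tiles in one larger tile is the idea behind the coincidence conditions
of S.~Ito and H.~Rao~\cite{IR} and of M.~Barge and J.~Kwapisz~\cite{BK}.
Lemmas~\ref{lem:tiles} and~\ref{lem:cover} are standard arguments for Rauzy fractals, cf.~\cite{AI,SW,KS}.

Section~\ref{sect:pre} fixes the notation, Section~\ref{sect:proofs} contains the proofs,
and Section~\ref{sect:problems} raises two questions about the scope of the method.

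\section{Preliminaries}\label{sect:pre}

\subsection{Pisot numbers}

Throughout, $d\geq2$ and $\beta\in(1,2)$ is the \emph{$d$-Bonacci number}, a root of $p_d(x)=x^d-x^{d-1}-\dots-x-1$.
By A.~Brauer~\cite{Bra}, $p_d$ is irreducible and its other roots have modulus less than~$1$.
Since $p_d(0)=-1$, the number $\beta$ is a unit of $\Z[\beta]$.
We have
\begin{equation}\label{eq:id}
	1=\beta^{-1}+\dots+\beta^{-d}
	\qquad\text{and}\qquad
	2=\beta+\beta^{-d}.
\end{equation}
The first identity gives $\beta^2\geq\beta+1$, so $\beta>\frac32$.

Let $\Phi\colon\Q(\beta)\to\R^{d-1}$ collect the Galois embeddings other than the identity,
one being taken from each complex conjugate pair.
Then $\Phi(\beta w)=M\Phi(w)$, where $M$ is a linear contraction with $\lvert\det M\rvert=1/\beta$.
The map $w\mapsto(w,\Phi(w))$ embeds $\Z[\beta]$ as a lattice in $\R\times\R^{d-1}$.

We write
\[
	\gamma\eqdef\beta-1
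	\qquad\text{and}\qquad
	\class{h}\eqdef h+\gamma\Z[\beta]\quad(h\in\Z).
\]
As $\Z[\beta]/\gamma\Z[\beta]\simeq\Z/p_d(1)\Z$ and $p_d(1)=-(d-1)$,
the classes $\class1,\dots,\class{d-1}$ partition $\Z[\beta]$.
Each class is invariant under multiplication by $\beta^{\pm1}$.
Each is dense in $\R$, because the group $\class0$ contains all the numbers $\gamma\beta^{-n}$.

\subsection{\texorpdfstring{$\beta$}{Beta}-expansions}

We shall look at $T$ through the fractional part $\pi x\eqdef x-\lfloor x\rfloor$.
By~\eqref{eq:id}, $\pi$ maps $X$ bijectively onto the interval $Y\eqdef Y_0\cup Y_1$, where
\[
	Y_0\eqdef[\tfrac12\beta^{-d},\tfrac12)
	\qquad\text{and}\qquad
	Y_1\eqdef[\tfrac12,\tfrac12\beta).
\]
Note that $\gamma\in Y_1$, since $\frac32<\beta<2$.
For $t\in\{0,1\}$ let $f_t\colon\R\to\R$ be the map $f_t(y)\eqdef\beta y-\gamma t$, and define $L$ on $Y$ by
\[
	Ly\eqdef f_t(y)\quad\text{for } y\in Y_t.
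\]
The \emph{digits} $t_1,t_2,\dots$ of $y\in Y$ are given by $L^{i-1}y\in Y_{t_i}$.
The \emph{cells} are the $2d$ left-closed, right-open intervals
\[
	C_{t,k}\eqdef f_t^{-k}(Y_{1-t}),\qquad t\in\{0,1\},\quad 1\leq k\leq d.
\]
A \emph{run} of a binary word is a maximal block of equal letters.

\subsection{Rauzy fractals}

The \emph{tile} of $x\in\Z[\beta]\cap X$ is the compact set
\[
	\RR(x)\eqdef\lim_{n\to\infty}\Phi\bigl(\beta^nT^{-n}(x)\bigr),
\]
with preimages taken in $X$ and the limit in the Hausdorff metric.
As in~\cite{KS,Hej}, an indexed family of tiles is a \emph{multiple tiling} of \emph{covering degree} $m$ when
\begin{enumerate}
\item up to translation, it has finitely many different members;
\item each bounded set meets finitely many members;
\item its union is $\R^{d-1}$;
\item each member is the closure of its interior;
\item almost every point of $\R^{d-1}$ belongs to exactly $m$ members.
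\end{enumerate}
A \emph{tiling} is a multiple tiling of degree~$1$.
It is convenient to index the tiles by $\Z[\beta]\cap Y$, so we put $R(\pi x)\eqdef\RR(x)$.
The family in Theorem~\ref{thm:L} is then $\{R(y)\}_{y\in\class h\cap Y}$.

\section{Proofs}\label{sect:proofs}

Lemma~\ref{lem:cells} replaces $T$ by $L$.
Lemmas~\ref{lem:word} and~\ref{lem:merge} produce merging orbits, and they are the core of the paper.
Lemmas~\ref{lem:tiles} and~\ref{lem:cover} supply the general properties of the tiles.
Both theorems are deduced at the end of the section.

\begin{lemma}\label{lem:cells}
The cells $C_{t,1},\dots,C_{t,d}$ partition $Y_t$.
The map $L$ sends $C_{t,k}$ onto $C_{t,k-1}$ for $k\geq2$, and $C_{t,1}$ onto $Y_{1-t}$; in particular $LY=Y$.
Moreover, $\pi T=L\pi$.
\end{lemma}

\begin{proof}
The cells $C_{0,k}=[\frac12\beta^{-k},\frac12\beta^{1-k})$ partition $Y_0$.
By~\eqref{eq:id}, the reflection $y\mapsto1-y$ exchanges $Y_0$ and $Y_1$ up to endpoints.
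It also conjugates $f_0$ to $f_1$, so the cells $C_{1,k}$ partition $Y_1$.
The images of the cells can now be read off from their definition.
Finally, if $x\in X$ and $\pi x\in Y_t$, then $\pi x=x+t$, whence $L\pi x=\beta x+t\equiv Tx\pmod 1$.
As $L\pi x\in Y\subset[0,1)$, this means that $L\pi x=\pi Tx$.
\end{proof}

\begin{lemma}\label{lem:word}
Let $u\in\Z[\beta]$ be positive.
For every sufficiently large $n$ we can write $u=\sum_{i=m}^n t_i\beta^{-i}$,
where $m\in\Z$ and $t_m\dotsm t_n$ is a binary word that begins with $1$, ends with $0$, and has no run longer than $d$.
\end{lemma}

\begin{proof}
\emph{Step 1: $u$ is a finite sum of powers of $\beta$, possibly with repetitions.}
In the basis $1,\beta,\dots,\beta^{d-1}$ of $\Z[\beta]$, multiplication by $\beta$ is given by the companion matrix $A$ of $p_d$.
This matrix is non-negative and primitive,
and $\ell=(1,\beta,\dots,\beta^{d-1})$ is a positive left eigenvector for the eigenvalue $\beta$.
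The coordinate vector $a$ of $u$ satisfies $\ell a=u>0$,
so $\beta^{-j}A^ja$ tends to a positive vector by the Perron--Frobenius theorem.
Thus $\beta^ju$ has positive integer coordinates for some $j$.

\emph{Step 2: the exponents can be taken distinct, with no $d$ of them consecutive.}
Write $u=\beta^{-k_1}+\dots+\beta^{-k_N}$ with $N$ minimal.
A positive number has only finitely many such representations with a given number $N$ of terms:
the largest term lies in $[u/N,u]$, and induction applies to the remaining ones.
Choose a representation with $k_1+\dots+k_N$ maximal.
No exponent is repeated, since replacing $2\beta^{-k}$ by $\beta^{-(k-1)}+\beta^{-(k+d)}$ would increase this sum by $d-1$.
No $d$ exponents are consecutive, since by~\eqref{eq:id} the corresponding terms could be replaced by a single one.

\emph{Step 3: removing long runs of zeros.}
Let $n>\max_j k_j$.
Consider the representations $u=\sum_{i\leq n}t_i\beta^{-i}$ with $t_i\in\{0,1\}$, with $t_n=0$, and without the factor $1^{d+1}$.
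There is at least one by Step~2, and there are finitely many because $t_i=1$ forces $\beta^{-i}\leq u$.
Choose one with the most ones.
It has no factor $10^{d+1}$, for the replacement
\[
	1\,0^d\,0\ \longrightarrow\ 0\,1^d\,0
\]
keeps the value and the last digit, creates no factor $1^{d+1}$, and increases the number of ones.
Deleting the leading zeros gives the required word.
\end{proof}

\begin{lemma}\label{lem:merge}
Let $y\in\class0\cap Y$. Then $L^n(y+\gamma\beta^{-n})=\gamma$ for every sufficiently large~$n$.
\end{lemma}

\begin{proof}
Take $n$ so large that $z\eqdef y+\gamma\beta^{-n}$ lies in $Y$
and that Lemma~\ref{lem:word} provides a word $t_m\dotsm t_n$ for $u=y/\gamma$.
Since $f_t^{-1}(w)=(w+\gamma t)/\beta$, we have
\[
	\beta^{m-1}z=f_{t_m}^{-1}\circ\dots\circ f_{t_n}^{-1}(\gamma).
\]
By Lemma~\ref{lem:cells}, for $1\leq k\leq d$ the map $f_t^{-k}$ sends $Y_{1-t}$ into $Y_t$, and $L^k$ undoes it.
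Apply this to the runs of the word from right to left, starting at $\gamma\in Y_1$.
The rightmost run consists of zeros and the leftmost one of ones, so
\[
	\beta^{m-1}z\in Y_1
	\qquad\text{and}\qquad
	L^{n-m+1}(\beta^{m-1}z)=\gamma.
\]
The intervals $\beta^{-k}Y_1$, $k\in\Z$, are pairwise disjoint, and $Y$ is the union of those with $0\leq k\leq d$.
As $z\in Y$, it follows that $0\leq m-1\leq d$ and $L^{m-1}z=\beta^{m-1}z$.
Therefore $L^nz=\gamma$.
\end{proof}

\begin{example}
Let $d=3$, $y=\gamma$ and $n=7$, so that $u=1$.
Two replacements as in Step~3 give $1.0000000\to0.1110000\to0.1101110$.
Accordingly, the digits of $\gamma+\gamma\beta^{-7}$ begin with $1101110$, and its orbit arrives at $\gamma$ after seven steps.
\end{example}

\begin{lemma}\label{lem:tiles}
Let $y\in\Z[\beta]\cap Y$.
\begin{enumerate}
\item[(a)] The non-empty compact set $R(y)-\Phi(y)$ depends only on the cell containing~$y$.
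Each bounded set meets only finitely many tiles.
\item[(b)] For every $n\geq1$ we have
\begin{equation}\label{eq:sub}
	R(y)=\bigcup_{z\in L^{-n}(y)}M^nR(z),
\end{equation}
and the pieces belonging to two different points $z$ intersect in a null set.
\end{enumerate}
\end{lemma}

\begin{proof}
If $z\in L^{-n}(y)$ has digits $t_1,t_2,\dots$, then
\begin{equation}\label{eq:pre}
	\beta^nz=y+\gamma\sum_{i=1}^n t_i\beta^{n-i};
\end{equation}
in particular $z\in\Z[\beta]$.
Since $L$ is onto and $\beta z-Lz\in\{0,\gamma\}$,
consecutive terms of the sequence $\Phi(\beta^nL^{-n}(y))$ are at Hausdorff distance $O(\lVert M\rVert^n)$.
So this sequence converges.
Since $\pi T=L\pi$ and $\pi x-x\in\{0,1\}$, its $n$th term is also within $O(\lVert M\rVert^n)$ of $\Phi(\beta^nT^{-n}(\pi^{-1}y))$.
Hence
\begin{equation}\label{eq:R}
	R(y)=\lim_{n\to\infty}\Phi\bigl(\beta^nL^{-n}(y)\bigr).
\end{equation}

(a) By Lemma~\ref{lem:cells}, $L$ maps each cell bijectively onto a union of cells.
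Therefore the words $t_1\dotsm t_n$ that occur in~\eqref{eq:pre}, and the cells of the corresponding points $z$,
depend only on the cell of $y$.
With~\eqref{eq:R}, this gives the first claim.
Consequently, if $R(y)$ meets a given bounded set, then the lattice point $(y,\Phi(y))$ is confined to a bounded set.
This gives the second claim.

(b) Equation~\eqref{eq:sub} follows from~\eqref{eq:R}, because $L^{-n-j}(y)=\bigcup_{z\in L^{-n}(y)}L^{-j}(z)$ for all~$j$.
Let $v(y)$ be the Lebesgue measure of $R(y)$.
Every cell meets $\Z[\beta]$, so by (a) the function $v$ extends uniquely to a function on $Y$ that is constant on cells.
From~\eqref{eq:sub} we get
\[
	v(y)\leq\beta^{-n}\sum_{z\in L^{-n}(y)}v(z).
\]
Both sides are constant on cells.
They have the same integral over $Y$, because $L^n$ is piecewise linear with slope $\beta^n$.
So equality holds everywhere, and the pieces in~\eqref{eq:sub} are disjoint in measure.
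\end{proof}

\begin{lemma}\label{lem:cover}
For each $h$, the tiles $R(y)$ with $y\in\class h\cap Y$ cover $\R^{d-1}$.
Every tile is the closure of its interior.
\end{lemma}

\begin{proof}
The union $U$ of these tiles is closed, by Lemma~\ref{lem:tiles}(a).
Let $p\in\R^{d-1}$.
The class $\class h$ embeds in $\R\times\R^{d-1}$ as a translate of a lattice,
so there are $w_n\in\class h$ such that $(w_n,\Phi(w_n))$ stays at bounded distance from $(\frac12\beta^n,M^{-n}p)$.
The points $y_n\eqdef\beta^{-n}w_n\in\class h$ satisfy
\[
	y_n\to\tfrac12
	\qquad\text{and}\qquad
	M^{2n}\Phi(y_n)=M^n\Phi(w_n)\to p.
\]
Thus $y_n\in Y$ for large $n$, and the sets $M^{2n}R(y_n)$ converge to $\{p\}$.
By~\eqref{eq:sub} they lie in the tiles $R(L^{2n}y_n)$, and hence in $U$, because $L$ preserves the classes.
So $p\in U$.

By Baire's theorem some tile has an interior point, and then so do all tiles whose index lies in the same cell, say $C_{t,k}$.
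Since $L^kC_{t,k}=Y_{1-t}$ and $L^{k+1}C_{t,k}\supseteq Y_t$, every point of $Y$ has an iterated preimage in $C_{t,k}$.
By~\eqref{eq:sub}, every tile therefore has an interior point.
The diameters of the pieces in~\eqref{eq:sub} tend to $0$ uniformly as $n\to\infty$, so the interior of each tile is dense in it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L}]
Conditions (1)--(4) hold by Lemmas~\ref{lem:tiles}(a) and~\ref{lem:cover}.
The family is countable, so it remains to show that $R(y)\cap R(y')$ is a null set for distinct $y,y'\in\class h\cap Y$.

The cells are right-open, so there is $\varepsilon>0$ such that adding any $\delta\in(0,\varepsilon)$ keeps each of $y,y'$ in its cell.
By density, pick $\delta_0\in\class{-h}\cap(0,\varepsilon)$.
Then $y+\delta_0$ and $y'+\delta_0$ both lie in $\class0\cap Y$.
By Lemma~\ref{lem:merge}, for large $n$ the number $\delta\eqdef\delta_0+\gamma\beta^{-n}$ satisfies $\delta<\varepsilon$ and
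\[
	L^n(y+\delta)=\gamma=L^n(y'+\delta).
\]
Lemma~\ref{lem:tiles}(b), applied to $R(\gamma)$, shows that $R(y+\delta)\cap R(y'+\delta)$ is a null set.
By Lemma~\ref{lem:tiles}(a), this set is the translate of $R(y)\cap R(y')$ by $\Phi(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mt}]
The sets $\LL_1,\dots,\LL_{d-1}$ partition $\Z[\beta]\cap X$, and each of them indexes a tiling by Theorem~\ref{thm:L}.
So the whole family satisfies (1)--(4), and almost every point lies in exactly $d-1$ of its members.
\end{proof}

\section{Open Problems}\label{sect:problems}

\begin{problem}
The map $L$ can be defined on $Y=[1-\frac\beta2,\frac\beta2)$ for every $\beta\in(1,2)$.
For which Pisot units is there a point $\eta\in Y$ such that every $y\in(\beta-1)\Z[\beta]\cap Y$
satisfies $L^n(y+\eta\beta^{-n})=\eta$ for all large $n$?
\end{problem}

\begin{problem}
Hejda~\cite[Problem~1]{Hej} asks for the covering degree when $\beta^d=a(\beta^{d-1}+\dots+\beta+1)$ with $a\geq2$.
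Here $\beta>2$, the domain of the symmetric transformation has no gap around $0$, and Lemma~\ref{lem:cells} does not carry over.
Is there a substitute for Lemma~\ref{lem:merge} in this case?
\end{problem}

\end{document}
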